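# Positive Monte Carlo weights for the frustrated double spin chain beyond $J_0+J_1=J_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $J_0$-$J_1$-$J_2$-$J_3$ double spin chain is known to have no negative-sign problem for $J_0+J_1\le J_3$. We prove that this boundary can be crossed at each of its points with $J_0,J_1>0$ and $0\le J_2<J_3$. The dimer basis is rotated slightly on sparse groups of four spins, and imaginary time is divided into slabs of finite length. All Boltzmann weights are then positive, for arbitrarily long chains and at every temperature, in a narrow open region that includes couplings with $J_0+J_1>J_3$. Weak longer-range, anisotropic and random interactions are also allowed, and each weight is computable in polynomial time.

---

Ladders and zigzag chains are the simplest magnets in which dimerization competes with frustration [1]. Their couplings are usually determined by fitting calculated thermodynamic quantities to measurements. The quantum Monte Carlo (QMC) method provides such quantities without bias, but frustration normally produces negative weights. The cost then grows exponentially with the length $N$ and the inverse temperature $\beta$, and no general cure is expected [2].

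Nakamura [3] removed the negative signs from the double spin chain under the condition $J_0+J_1\le J_3$, by combining a dimer basis [4] with the Kennedy–Tasaki transformation [5]. Related bases were later found for bilinear-biquadratic chains [6] and for ladders with leg-exchange symmetry [7]. Numerical optimization of local bases reduces the problem in other cases [8–10]. For the present model, Murota and Todo [9] report a strong reduction over a region wider than Nakamura's, on the evidence of calculations at a fixed small size. To our knowledge, the extension of the exact condition, left open in Ref. [3], has not been achieved.

In this letter we show that the exact condition can be extended. We do not try to correct the signs of the Hamiltonian. We make its propagator positive over a finite time. Summing groups of configurations to cancel signs is an old strategy [11], and matrix exponentials that become positive after a finite time are well studied [12]. The new point is positivity at a time independent of $N$, although the reference model has forbidden transitions and a completely frozen state.

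We consider an open chain of $N$ dimers of $S=1/2$ spins,

$$
H=J_2\sum_{n=1}^{N}\boldsymbol\sigma_n\cdot\boldsymbol\tau_n+\sum_{n=1}^{N-1}\left(J_0\,\boldsymbol\sigma_n\cdot\boldsymbol\sigma_{n+1}+J_1\,\boldsymbol\tau_n\cdot\boldsymbol\tau_{n+1}+J_3\,\boldsymbol\tau_n\cdot\boldsymbol\sigma_{n+1}\right). \tag{1}
$$

It is convenient to write Nakamura's basis in the variables of the Ashkin–Teller chain [13]. For $\gamma=x,y,z$ put

$$
Z_n^\gamma=-4\sigma_n^\gamma\tau_n^\gamma,\qquad X_n^\gamma=-4\tau_n^\gamma\sigma_{n+1}^\gamma .
$$

Together with the identity, each triple represents the group $\mathbb Z_2\times\mathbb Z_2=\{0,x,y,z\}$. The operator $X_n^\gamma$ anticommutes with $Z_n^{\gamma'}$ and $Z_{n+1}^{\gamma'}$ for $\gamma'\ne\gamma$, and all other pairs commute.

Label the states of dimer $n$ by a group element $u_n$, with $Z_n^\gamma=1$ for $u_n\in\{0,\gamma\}$ and $Z_n^\gamma=-1$ otherwise. The singlet is $u_n=0$. Since $X_n^\gamma$ adds $\gamma$ to both $u_n$ and $u_{n+1}$, the charge $q=\sum_nu_n$ is conserved. We give each *site* $n=0,\dots,N$ the *color* $g_n=u_1+\dots+u_n$, so that $g_0=0$ and $g_N=q$. The phases are fixed by

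$$
|g\rangle=\prod_{n=1}^{N-1}X_n^{g_n}\,|u=(0,\dots,0,q)\rangle .
$$

Using $4\sigma_n^\gamma\sigma_{n+1}^\gamma=Z_n^\gamma X_n^\gamma$ and $4\tau_n^\gamma\tau_{n+1}^\gamma=X_n^\gamma Z_{n+1}^\gamma$, we obtain, up to a constant,

$$
-H=J_2\sum_n\delta_{g_{n-1},g_n}+\frac14\sum_{n,\gamma}X_n^\gamma\left(J_3-J_0Z_n^\gamma-J_1Z_{n+1}^\gamma\right). \tag{2}
$$

The amplitude for site $n$ to change color from $k$ to $k'$ is therefore

$$
\frac{J_0}{2}\,\mathbf 1\big[g_{n-1}\notin\{k,k'\}\big]+\frac{J_1}{2}\,\mathbf 1\big[g_{n+1}\notin\{k,k'\}\big]+\frac d4,\qquad d=J_3-J_0-J_1 . \tag{3}
$$

Nakamura's condition is $d\ge0$. When $d$ becomes negative, no choice of phases repairs the signs. Two dimers can traverse the cycle $(0,x)\to(y,z)\to(x,0)\to(0,x)$, whose amplitudes have the product $d\,[J_3^2-(J_0-J_1)^2]/64$. This product is negative just beyond the boundary and is unchanged by rephasing [14].

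At $d=0$ a site can change only if it differs from a neighbor, as in kinetically constrained models [15]. A long stretch of singlets is then frozen in its interior. For $d<0$ it can be broken from inside only with a negative amplitude. Our basis is designed to supply a competing positive amplitude.

Cut the chain into cells of between $6W$ and $12W$ dimers, where $W$ is a large integer. We call the end sites of the cells *separators*. At the middle site $j$ of a cell define

$$
\Lambda=X_j^z\,\delta_{g_{j-1},g_j}\,\delta_{g_j,g_{j+1}},\qquad O=\exp\!\big[\theta(\Lambda-\Lambda^{\mathsf T})\big]. \tag{4}
$$

The four-spin operator $O$ rotates two adjacent singlets toward a pair of triplets. Let $\mathcal O$ be the product of these rotations over all cells. For initial and final color configurations $\alpha$ and $\omega$, set

$$
T(\omega,\alpha)=\langle\omega|\mathcal O^{\mathsf T}e^{-\Delta H}\mathcal O|\alpha\rangle . \tag{5}
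$$

**Theorem.** *Let $H_0$ be the Hamiltonian (1) with $J_0,J_1>0$, $J_0+J_1=J_3$ and $0\le J_2<J_3$, and fix $r\ge2$. There exist $W,\theta,\Delta_0,\varepsilon>0$ with the following property. Let $N\ge6W$, $\Delta_0\le\Delta\le2\Delta_0$ and $H=H_0+\sum_nv_n$. Here $v_n$ is a Hermitian operator on dimers $n,\dots,n+r-1$ with $\|v_n\|\le\varepsilon$, invariant under time reversal and under the $\pi$ rotations about the three spin axes. Then:*

*(a) $T(\omega,\alpha)>0$ whenever $\omega$ and $\alpha$ have the same charge.*

*(b) $T(\omega,\alpha)$ can be computed to relative error $\zeta$ in time polynomial in $N$ and $1/\zeta$.*

*(c) Changing one color of $\omega$, at fixed charge, changes $T(\omega,\alpha)$ by a factor bounded independently of $N$.*

For $\beta\ge\Delta_0$ take $m=\lfloor\beta/\Delta_0\rfloor$ and $\Delta=\beta/m$. Then

$$
\mathrm{Tr}\,e^{-\beta H}=\sum_q\ \sum_{\alpha_1,\dots,\alpha_m}\ \prod_{i=1}^mT(\alpha_{i+1},\alpha_i),\qquad\alpha_{m+1}=\alpha_1, \tag{6}
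$$

is a sum of positive terms with no Trotter error. For $\beta<\Delta_0$ a single slab suffices, since the diagonal elements of $e^{-\beta H}$ are positive. By (c), local symmetric observables such as the energy density have bounded estimators.

Taking $v_n$ to be a change of the four couplings shows that the sign-free region extends to

$$
J_0+J_1>J_3 \tag{7}
$$

in a neighborhood of every boundary point in the theorem. The $v_n$ may also contain further-neighbor exchange, ring exchange, XYZ anisotropy and bond disorder. Renaming the bonds gives the same result at $J_0+J_1=J_2>J_3$ for a chain that ends on $J_3$ bonds.

Three limitations should be stated before the proof. First, our $\varepsilon$ is extremely small, while $W$ and the degree of the polynomial in (b) are very large. We report no simulation and make no claim about autocorrelation times. Second, a uniform field breaks the assumed symmetry and is not covered. Third, the points $J_0+J_1=J_2=J_3$ are excluded. On a ring such an exclusion is unavoidable for a statement like (a). The Majumdar–Ghosh point [16] has two singlet ground states, whereas a strictly positive matrix has a simple largest eigenvalue.

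We now prove the theorem, with $J_3=1$. Let $G$ be the matrix (2) for $H_0$. It is symmetric and nonnegative. We call the first two terms of Eq. (3) a *left move* and a *right move*. Inequalities between matrices are entrywise, and a number added to a matrix is added to every entry.

An integer $D$, then $\Delta_0$, $W$, $\theta$ and $\varepsilon$ will be chosen in this order, with $\theta$ sufficiently small. The positive constants $C$ and $c$ may depend on the couplings and on $r,D,\Delta_0,W$. They do not depend on $\theta,\varepsilon,N,\Delta$ or the configurations.

We begin with connectivity. Take the sites $a,\dots,b$, with $\ell=b-a\ge2$ and the two end colors fixed. A constant configuration allows no move, and no move leads to it. On the other hand, *any two nonconstant configurations are joined by at most $6\ell$ moves.*

To see this, find $n$ with $g_n\ne g_{n+1}$. Right moves at $n,n-1,\dots,a+1$ make each of these sites differ from both neighbors. A sweep of left moves from $a+1$ to $b-1$ then produces a proper coloring, in which all neighbors differ. This takes at most $2\ell$ moves. A proper coloring $g$ is turned into another one, $g'$, by a sweep from the left. If $g_{n+1}=g'_n$, first recolor $n+1$ to avoid $g_n$, $g_{n+2}$ and $g'_n$, and then set $g_n=g_n'$. This takes at most $2\ell$ further moves. Since moves are reversible, the claim follows.

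Next we show that a triplet pair outgrows the frozen state. Choose $D\ge2$ with $2D(1-J_2)>1$, and call the sites $j-D,\dots,j+D$ the *core*. Fix both of its end colors to the same value, and let $G_c$ be the restriction of $G$ to the core. The constant configuration $S$ is an eigenvector with eigenvalue $2DJ_2$. The uniform superposition of all configurations has expectation value

$$
\tfrac34(2D-1)+\tfrac12DJ_2>2DJ_2 .
$$

The largest eigenvalue thus exceeds $2DJ_2$ and belongs to the nonconstant configurations. These form an irreducible block, so its eigenvector is strictly positive there. Hence there is $\Delta_0\ge1$ such that

$$
\langle\Lambda S|e^{\Delta G_c}|\Lambda S\rangle\ge16\,\langle S|e^{\Delta G_c}|S\rangle\qquad(\Delta\ge\Delta_0). \tag{8}
$$

This is the only use of $J_2<J_3$.

We now expand $e^{\Delta G}$ in world lines. The *history* $h$ of a site is a finite list of events in $(0,\Delta)$, each with a time, a new color and a label, left or right. Let $\mu$ be Lebesgue measure on the times and counting measure on the other data. Its total mass is at most $e^{6\Delta}$. A set of histories is weighted by the amplitudes of its moves and by $\exp(J_2\int dt\sum_n\delta_{g_{n-1},g_n})$.

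For an interval $[a,b]$ with prescribed end histories $h$ and $h'$, let $U_{h,h'}(\omega,\alpha)$ be the integral over the interior histories. It includes the right moves of $a$ and the left moves of $b$. Adjacent intervals are joined by integrating over the common history with $\mu$. For $\ell\le12W$ we have $0\le U\le C$.

The central estimate controls the negative entries of the rotation. Add a *margin* of $W$ sites on each side of the core, and one end site beyond each margin. We call the result the *inner interval*. With $Q=1+\sin\theta\,\Lambda$, we claim that on this interval, for all end histories,

$$
\sin\theta\,\Lambda U\le\tfrac1{16}UQ+\eta,\qquad\eta=C\theta^{(W-1)/(24D+2)}. \tag{9}
$$

The left side vanishes unless $\omega=\Lambda\omega^\circ$ for some $\omega^\circ$, and it then equals $\sin\theta\,U(\omega^\circ,\alpha)$. We sort the world lines from $\alpha$ to $\omega^\circ$ into three classes.

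In the first class the core is constant at all times. Keep its end sites and everything outside it, and replace its interior by all world lines from $\Lambda S$ to $\Lambda S$. By Eq. (8), the class weighs at most $U(\omega,\Lambda\alpha)/16$.

For the other classes, divide $[0,\Delta]$ into equal slices of length $\xi$, chosen within a factor of two of $\theta^{1/(24D+2)}$. Consider the last slice in which the core is nonconstant at some time. In the second class, every site of one margin has an event in this slice. Each site costs a factor $C\xi$ and there are $\Delta/\xi$ slices, so the class weighs at most $C\xi^{W-1}\le\eta$.

In the third class each margin contains a site with no event in this slice. Fix the slice and two such sites. The slice and the sites strictly between these two form a rectangle, and we also fix all world lines outside it. Let $w$ and $w'$ be the configurations at its bottom and top. In $w'$ the sites $j-1,j,j+1$ have one color, because either $w'$ agrees with $\omega^\circ$ or its core is constant.

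Let $k$ be the least number of moves in a path from $w$ to $w'$ that visits a nonconstant core. It is bounded by a constant, since there are finitely many pairs $w,w'$. The rectangle contributes at most $C\xi^k$. Take a shortest such path, and let $w''$ be its last configuration with a nonconstant core.

If the path ends at $w''$, connectivity inside the core leads from $w'$ to $\Lambda w'$ in at most $12D$ moves. Otherwise the next move makes the core constant, so it occurs at $j\pm D$, and all later moves lie outside the core. We then insert at most $12D$ moves from $w''$ to $\Lambda w''$. The remaining moves do not involve $g_j$, since $D\ge2$, and they lead to $\Lambda w'$.

In both cases the rectangle with top $\Lambda w'$ weighs at least $c\,\xi^{k+12D}$. Above the rectangle the core has no events. Keeping site $j$ at its new color there reduces the weight by at most a factor $e^{-2J_2\Delta}$, and the new world lines end in $\omega$. Summing over the slice and the two sites, the third class weighs at most

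$$
C\xi^{-12D-1}U(\omega,\alpha)\le C\theta^{-1/2}U(\omega,\alpha).
$$

After multiplication by $\sin\theta$ this is below $U(\omega,\alpha)/16$. The three bounds prove Eq. (9).

Reversing time in Eq. (9) gives $\sin\theta\,U\Lambda^{\mathsf T}\le Q^{\mathsf T}U/16+\eta$. Write $O=O_+-\sin\theta\,\Lambda^{\mathsf T}$, where $\cos\theta\,Q\le O_+\le Q$. Since $\Lambda^2=0$, we have $Q^2\le2Q$. Therefore, after enlarging the constant in $\eta$,

$$
\begin{aligned}
O^{\mathsf T}UO&\ge\cos^2\theta\;Q^{\mathsf T}UQ-\sin\theta\,\Lambda UQ-\sin\theta\,Q^{\mathsf T}U\Lambda^{\mathsf T}\\
&\ge\left(\cos^2\theta-\tfrac14\right)Q^{\mathsf T}UQ-\eta\ \ge\ \tfrac12Q^{\mathsf T}UQ-\eta .
\end{aligned}\tag{10}
$$

We also need a lower bound on $Q^{\mathsf T}UQ$. Put $J=\min(J_0,J_1)/2$ and $\lambda=J^2/(4\Delta_0)$. The $n$ events of a history divide $[0,\Delta]$ into gaps $t_0,\dots,t_n$. Define $\varphi(h)=\prod_i\lambda t_i$, and call $h$ *$\kappa$-calm* if $\varphi(h)\ge\kappa$. Every factor $\lambda t_i$ is below one, so all gaps of a $\kappa$-calm history exceed $2\kappa$. Dirichlet's integral gives

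$$
\mu\{\varphi<\kappa\}\le\kappa^{1/2}\!\int\varphi^{-1/2}d\mu\le\kappa^{1/2}\sum_{n\ge0}\frac{6^n(\pi/\lambda)^{(n+1)/2}\Delta^{(n-1)/2}}{\Gamma((n+1)/2)}\le C\kappa^{1/2}. \tag{11}
$$

Let $[a,b]$ contain the inner interval, with $\ell\le12W$. If $h$ and $h'$ are $\kappa$-calm, then for all $\alpha$ and $\omega$

$$
Q^{\mathsf T}U_{h,h'}Q\ge c\,\theta^2\kappa^{100W}. \tag{12}
$$

Indeed, at a cost of at most $\sin\theta$ each, the two factors $Q$ replace $\alpha$ and $\omega$ by nonconstant configurations. During $[0,\kappa]$ the end sites have no events, and we reach a proper coloring in at most $2\ell$ moves.

After that we use site $a+1$ as a buffer that always differs from site $a$. Before each event of $h$ we make one left move at $a+1$, if necessary, so that its color avoids both the old and the new color of $a$. At least half of the preceding gap $t_i$ is available for this. The event is then allowed, and it contributes, together with its preparation, at least $J\min(1,Jt_i/2)\ge\lambda t_i$. Site $b-1$ treats $h'$ in the same way by right moves. These steps contribute at least $\varphi(h)\varphi(h')\ge\kappa^2$.

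During $[\Delta-\kappa,\Delta]$ we reach the final configuration in at most $6\ell$ moves. The total is at least $c\,\theta^2\kappa^{8\ell+2}$, which proves Eq. (12).

We call a history *standard* if it is $(\lambda^2/9)$-calm, and denote the set of standard histories by $\mathcal S$. It contains the history with no event and all histories with one event in the middle third of the slab. Thus $\mu(\mathcal S)\ge2/3$ for any initial and final colors.

We can now restore the perturbation. An operator on $r$ dimers that commutes with the $\pi$ rotations is a linear combination of products of the $Z$'s and $X$'s on its $2r-1$ bonds. Time-reversal invariance makes the coefficients real. So $v_n$ is a real matrix involving $r+1$ consecutive sites, and for $W>r$ it involves at most one separator.

If it involves a separator other than $0$ or $N$, expand it in matrix units. Each unit is a product of a left factor, a transition of the separator and a right factor. We record it as a *marked event* in the history of the separator, and split its coefficient into two real factors of modulus at most $\sqrt\varepsilon$, one for each cell. The measure $\mu$ extends to these finitely many new labels and keeps a bounded mass. Standard histories have no marks. All other terms $v_n$ are included in the evolution inside their cell.

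For fixed $\alpha$ and $\omega$, the Dyson series now expresses $T(\omega,\alpha)$ as a product of real kernels $K(h,h')$, one per cell, integrated over the separator histories. The histories at $0$ and $N$ have no events. Each kernel is a matrix element of $O^{\mathsf T}(\cdots)O$, where the middle factor is a time-ordered evolution with insertions of norm at most one. If $h$ or $h'$ is marked, then $|K|\le C\sqrt\varepsilon$. Otherwise Duhamel's formula shows that $K$ differs from the unperturbed kernel by at most $C\varepsilon$.

Define $K^+$ from the unperturbed kernel by adding $\eta$ to the factor $O^{\mathsf T}UO$ of the inner interval, and set $K^+=0$ on marked histories. The same definition applies to any subinterval of the cell that contains the inner interval. By Eq. (10), $K^+\ge\frac12Q^{\mathsf T}UQ$ on unmarked histories. Choose

$$
W\ge\max\{r+1,\ 1+1210(24D+2)\},\qquad\rho=\theta^{603},\qquad\varepsilon=\theta^{2420}.
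$$

For all $h,h'$ and all $s,s'\in\mathcal S$ we then have

$$
|K-K^+|\le C\theta^4\rho^2,\qquad0\le K^+\le C,\qquad K^+(s,s')\ge c\,\theta^2, \tag{13}
$$

$$
K^+(h,h')\le A\,K^+(s,h')+C\theta^3,\qquad K^+(h,h')\le A\,K^+(h,s')+C\theta^3, \tag{14}
$$

with $A=C\theta/\rho$. Equation (13) follows from the preceding bounds and from Eq. (12) with $\kappa=\lambda^2/9$.

To prove Eq. (14), take $\kappa=\theta^{6/W}$. The cell $[a,b]$ has at least $W$ interior sites at or beyond the right end of the inner interval. Choose $W$ of them. By Eq. (11), the part of $K^+$ in which none of them is $\kappa$-calm is at most $C\kappa^{W/2}=C\theta^3$.

If one of them, $n$, has a $\kappa$-calm history $h_1$, split the cell at $n$. The factor on $[a,n]$ satisfies $K^+(h,h_1)\le C$, while Eq. (12) gives $K^+(s,h_1)\ge c\,\theta^{602}$. The factor on $[n,b]$ is nonnegative and is the same in both cases. This part is thus at most $C\theta^{-602}K^+(s,h')$. Summing over $n$ proves the first inequality, and the second is its mirror image.

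It remains to multiply arbitrarily many kernels. Let $\nu=\nu_+-\nu_-$ be a signed measure on the histories of a separator, with total variation $\|\nu\|$. Define the convex cones

$$
\mathcal C_t=\big\{\nu:\ \|\nu_-\|\le t\rho\,\nu(\mathcal S),\ \ \|\nu\|\le t\,\nu(\mathcal S)/\rho\big\},\qquad t=1,\ \tfrac12 .
$$

A cell maps $\nu$ to $\nu'=f\mu$, where $f(h')=\int\nu(dh)K(h,h')$. *We claim that it maps $\mathcal C_1$ into $\mathcal C_{1/2}$, and that $f>0$ on $\mathcal S$ if $\nu\neq0$.*

Normalize $\nu(\mathcal S)=1$ and put $P(h')=\int\nu_+(dh)K^+(h,h')$. Since $\nu_+(\mathcal S)\ge1$, averaging the first inequality of Eq. (14) over $s$ gives $K^+(h,h')\le AP(h')+C\theta^3$. We have $\rho A=C\theta\le1/2$, so Eq. (13) yields

$$
\tfrac12P-C\rho\theta^3\le f\le P+C\rho\theta^3 . \tag{15}
$$

On $\mathcal S$ we have $P\ge c\,\theta^2$, and hence $f\ge P/4>0$. It follows that

$$
\nu'(\mathcal S)\ge\tfrac14\int_{\mathcal S}P\,d\mu\ge c\,\theta^2,\qquad\|\nu'_-\|\le C\rho\theta^3\le C\theta\rho\,\nu'(\mathcal S).
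$$

Averaging the second inequality of Eq. (14) over $s'$ gives

$$
P\le CA\,\nu'(\mathcal S)+C\theta^3/\rho\le C\theta\,\nu'(\mathcal S)/\rho .
$$

With Eq. (15), this implies $\|\nu'\|\le C\theta\,\nu'(\mathcal S)/\rho$. For small $\theta$ the claim follows.

The point mass on the history of site $0$ belongs to $\mathcal C_1$, and the history of site $N$ is standard. Applying the claim cell by cell proves (a).

From here on $\theta$ is fixed, and constants may depend on it. If $\nu,\tilde\nu\in\mathcal C_{1/2}$ and $\nu(\mathcal S)=\tilde\nu(\mathcal S)=1$, the triangle inequality gives

$$
\nu-\tfrac12\rho^2\,\tilde\nu\in\mathcal C_1 . \tag{16}
$$

The bounds above also show that $\nu'(\mathcal S)$, and the values of $f$ on $\mathcal S$, lie within constant factors of $\nu(\mathcal S)$. A change of one color affects at most two cells. The two measures that leave these cells therefore have comparable masses on $\mathcal S$. By Eq. (16) and (a) for the remaining cells, they give comparable amplitudes. If the last cell is affected, the bound on $f$ applies directly. This proves (c).

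Equation (16) also says that $\mathcal C_{1/2}$ has finite diameter in the Hilbert projective metric of $\mathcal C_1$. By Birkhoff's theorem [17], a positive linear map whose image has finite diameter contracts this metric by a factor below one that depends only on the diameter.

Number the separators $0,\dots,M$. At each of them fix a standard history, with no event or with one event at time $\Delta/2$. Let $T_{ik}$ be the amplitude of the subchain between separators $i$ and $k$ with these end histories. Closing the chain at separator $k-1$ or $k$ defines positive linear functionals on the cone at separator $k-2$. The contraction therefore gives, for $k-i\ge2$,

$$
\frac{T_{0k}}{T_{0,k-1}}=\frac{T_{ik}}{T_{i,k-1}}\left[1+O\big(e^{-c(k-i)}\big)\right].
$$

Now $T(\omega,\alpha)=T_{01}\prod_{k=2}^M T_{0k}/T_{0,k-1}$, so subchains of $l=O(\log(N/\zeta))$ cells suffice. Each $T_{ik}$ is a matrix element of two matrix exponentials of dimension $4^{O(l)}$, with a diagonal factor between them and the rotations outside. It is at least $e^{-Cl}$, so polynomial time suffices to obtain the required relative precision. This proves (b) and completes the proof.

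We have shown that $J_0+J_1=J_3$ is not the limit of exactly sign-free QMC for the double spin chain. The rotation inserts a positive seed of triplets at the beginning of each slab and a negative seed at its end. For $J_2<J_3$ the first has time to grow and outweighs the second, uniformly in the length of the chain. Our estimates establish only a thin layer beyond the old boundary. How far an optimized rotation and slab length can reach remains open, as do the uniform chain beyond the Majumdar–Ghosh point and the chain in a magnetic field.

---

[1] E. Dagotto and T. M. Rice, Science **271**, 618 (1996).

[2] M. Troyer and U.-J. Wiese, Phys. Rev. Lett. **94**, 170201 (2005).

[3] T. Nakamura, Phys. Rev. B **57**, R3197 (1998); arXiv:cond-mat/9707019.

[4] T. Munehisa and Y. Munehisa, Phys. Rev. B **49**, 3347 (1994).

[5] T. Kennedy and H. Tasaki, Phys. Rev. B **45**, 304 (1992).

[6] K. Okunishi and K. Harada, Phys. Rev. B **89**, 134422 (2014).

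[7] A. Honecker *et al.*, Phys. Rev. B **93**, 054408 (2016); F. Alet, K. Damle, and S. Pujari, Phys. Rev. Lett. **117**, 197203 (2016); S. Wessel, B. Normand, F. Mila, and A. Honecker, SciPost Phys. **3**, 005 (2017).

[8] D. Hangleiter, I. Roth, D. Nagaj, and J. Eisert, Sci. Adv. **6**, eabb8341 (2020).

[9] K. Murota and S. Todo, arXiv:2501.18069.

[10] J. S. Herz, R. Schäfer, M. G. Gonzalez, and D. J. Luitz, arXiv:2607.24679.

[11] S. Miyashita, J. Phys. Soc. Jpn. **63**, 2449 (1994); R. Egger and C. H. Mak, arXiv:cond-mat/0109173; I. Hen, Phys. Rev. E **99**, 033306 (2019).

[12] For a survey, see J. Glück, arXiv:2202.10133.

[13] M. Kohmoto, M. den Nijs, and L. P. Kadanoff, Phys. Rev. B **24**, 5229 (1981).

[14] I. Hen, Phys. Rev. Research **3**, 023080 (2021); A. Karakashian and I. Hen, arXiv:2607.18596.

[15] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).

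[16] C. K. Majumdar and D. K. Ghosh, J. Math. Phys. **10**, 1388 (1969).

[17] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).
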